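\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\title{Boundedly generated groups of piecewise linear homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a group of piecewise linear homeomorphisms of the circle
which is a product of finitely many cyclic subgroups is virtually
abelian. In particular, Thompson's groups $F$ and $T$ and their
variants with other slopes are not boundedly generated. We also rule
out bounded generation for Thompson's group $V$ and for the larger
groups of almost automorphisms of trees.
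\end{abstract}

\section{Introduction}

A group $G$ is {\it boundedly generated} if there are
$g_1,\dots,g_k\in G$ with
$$G=\langle g_1\rangle\langle g_2\rangle\cdots\langle g_k\rangle.$$
The property passes to subgroups of finite index. It holds for
$SL_n(\Z)$ when $n\geq 3$ \cite{CK}, and Muranov constructed an
infinite simple group which has it \cite{Mu}. There are three standard
ways to show that it fails. One can exhibit infinitely many
independent homogeneous quasi-homomorphisms, or large finite quotients
as in \cite{FLM}, or, for linear groups, appeal to Diophantine results
as in \cite{CRRZ}.

In this paper we ask whether Thompson's groups and their relatives are
boundedly generated. None of the three methods applies to a group such
as $T$, which is infinite, simple, non-linear and uniformly perfect.
We answer the question for every subgroup of the group $PL(S^1)$ of
homeomorphisms of $S^1=\R/\Z$ that are locally affine outside a finite
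set. There is no restriction on the slopes or on the breakpoints.

\begin{thm}\label{main}
Every boundedly generated subgroup of $PL(S^1)$ is virtually abelian.
\end{thm}

Conversely, finitely generated virtually abelian groups are boundedly
generated, so this is a complete answer.

\begin{cor}
Thompson's groups $F$ and $T$, their generalizations on the interval
and the circle due to Stein \cite{St}, and the golden ratio groups
$F_\tau$ and $T_\tau$ are not boundedly generated. Neither is any
infinite simple subgroup of $PL(S^1)$.
\end{cor}

The closest earlier result is due to Lodha, Matte Bon and Triestino
\cite{LMT} and to Cornulier \cite{Co}. They study groups with
Property FW, which says that every action on a CAT(0) cube complex has
a fixed point, and they show that such subgroups of $PL(S^1)$ are
finite. That hypothesis gives a uniform bound on the number of
breakpoints. Bounded generation does not imply Property FW, and the
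number of breakpoints can be unbounded already on a cyclic subgroup.

Our tool is the classical cocycle which records the jumps of the
derivative (see e.g.\ \cite{Mi}). In a boundedly generated group each
element has only boundedly many {\it large} jumps. When there is no
finite orbit, this forces point stabilizers to be cyclic. We then show
that the image of the cocycle has countable compact closure in the
topology of pointwise convergence. A group acting on a countable
compact space has a finite orbit, and this takes the place of the
fixed point provided by Property FW.

Thompson's group $V$ does not act continuously on the circle, and it
needs a different argument. Let $V_{d,r}$ be the Higman--Thompson
group and $\mathcal N_{d,r}\supset V_{d,r}$ Neretin's group of almost
automorphisms of a tree (see Section \ref{trees}). Here $V=V_{2,1}$.

\begin{thm}\label{neretin}
The commutator subgroup of $V_{d,r}$ is not contained in any product
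of finitely many cyclic subgroups of $\mathcal N_{d,r}$. In
particular, no subgroup of $\mathcal N_{d,r}$ containing it is
boundedly generated.
\end{thm}

This applies to all R\"over--Nekrashevych groups \cite{Ne} and to
their commutator subgroups. For subgroups of $V$ itself the analogue
of Theorem \ref{main} holds. It is a short deduction from known
results on formal languages and Presburger arithmetic. We have not
seen it recorded, and we give it in the Appendix.

\section{The jump cocycle}\label{jumps}

Until Section \ref{trees} all homeomorphisms preserve orientation. For
$g\in PL(S^1)$ define a finitely supported function $c(g):S^1\to\R$ by
$$c(g)(x)=\log (g^{-1})'(x+)-\log (g^{-1})'(x-).$$
With the action $(gu)(x)=u(g^{-1}x)$ on functions, the chain rule
gives
\begin{equation}\label{cocycle}
c(gh)=c(g)+g\,c(h),\qquad
c(g^n)=\sum_{j=0}^{n-1}g^j c(g)\quad(n\geq 0).
\end{equation}
If $g$ fixes $x$, it follows that $c(g^m)(x)=m\,c(g)(x)$ for all
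$m\in\Z$, and that $c(hgh^{-1})(hx)=c(g)(x)$ for all $h$.

Let $G<PL(S^1)$ be boundedly generated. By listing each generator next
to its inverse, we may choose $g_1,\dots,g_k$ so that every $g\in G$
has the form $g_1^{n_1}\cdots g_k^{n_k}$ with all $n_i\geq 0$. Then
\begin{equation}\label{sum}
c(g)=\sum_{i=1}^k h_i\,c(g_i^{n_i}),\qquad
h_i=g_1^{n_1}\cdots g_{i-1}^{n_{i-1}}.
\end{equation}
We keep this notation through Section \ref{proof}.

\begin{lemma}\label{few}
There are constants $M,N$ such that, for every $g\in G$, the
inequality $|c(g)(x)|>M$ holds at no more than $N$ points $x$.
\end{lemma}

\begin{proof}
Let $E_i$ be the union of the periodic orbits of $g_i$ that meet
$\supp c(g_i)$. This is a finite set. Put $M_i=\sum_x|c(g_i)(x)|$. If
$x$ is not periodic under $g_i$, then the points $g_i^{-j}x$ are
distinct, and \eqref{cocycle} gives $|c(g_i^n)(x)|\leq M_i$. If $x$ is
periodic and $x\notin E_i$, then $c(g_i^n)(x)=0$. By \eqref{sum} we
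may take $M=\sum M_i$ and $N=\sum|E_i|$.
\end{proof}

\begin{prop}\label{corner}
If $f\in G$ fixes $x$ and $c(f)(x)\neq 0$, then the $G$-orbit of $x$
is finite.
\end{prop}

\begin{proof}
Suppose the orbit is infinite, and put $\kappa=c(f)(x)$. We show by
induction on $r$ that for every $R$ there is $h\in G$ with $|c(h)|>R$
at $r$ distinct points. This contradicts Lemma \ref{few}.

The case $r=0$ is trivial. Assume the statement for $r$, and fix $R$.
Choose distinct points $x_0,\dots,x_r$ in the orbit of $x$, and
conjugates $f_i$ of $f$ with $f_ix_i=x_i$ and $c(f_i)(x_i)=\kappa$.
Choose $m$ with $m|\kappa|>R$, and let $B$ bound all the functions
$|c(f_i^{\pm m})|$. By induction there is $h\in G$ with $|c(h)|>R+B$
on a set $Y$ of $r$ points. For some $i$ we have $hx_i\notin Y$. Both
functions
$$c(hf_i^{\pm m})=c(h)+h\,c(f_i^{\pm m})$$
exceed $R$ in absolute value on $Y$. Their values at $hx_i$ are
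$c(h)(hx_i)\pm m\kappa$, and at least one of these also exceeds $R$ in
absolute value.
\end{proof}

\begin{cor}\label{interval}
If $G$ has a finite orbit, then $G$ is virtually abelian.
\end{cor}

\begin{proof}
After passing to a subgroup of finite index we may assume that $G$
fixes a point. Then every point with finite orbit is fixed. Let $I$ be
a component of the complement of the fixed set of $G$, and let $f$ be
a commutator of two elements of $G$. The one-sided germs of elements
of $G$ at the left endpoint of $I$ are linear, so $f$ is the identity
on an initial segment of $I$. Suppose $f$ is not the identity on $I$,
and let $x\in I$ be the endpoint of the maximal such segment. Then $f$
fixes $x$, with slope $1$ on the left and a different slope on the
right. The orbit of $x$ is infinite, contrary to Proposition
\ref{corner}. Thus $G$ is abelian.
\end{proof}

\section{Groups without finite orbits}\label{minimal}

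In this section we assume that $G$ has no finite orbit. By Proposition
\ref{corner}, every element of $G$ is then affine near each of its
fixed points. We write $G_p$ for the stabilizer of $p\in S^1$.

Parts (3) and (4) of the next lemma are a special case of the
description of centralizers by Brin and Squier \cite{BS}. We include
the short argument.

\begin{lemma}\label{stab}
Let $1\neq a\in G_p$.
\begin{enumerate}[(1)]
\item The set $\Fix(a)$ is finite, and $a$ has slope $\neq 1$ at each
of its points.
\item Every nontrivial element of $G_p$ has the same fixed set as $a$.
\item There is an $\langle a\rangle$-orbit $O$ with
$\sum_{y\in O}c(a)(y)\neq 0$.
\item The group $G_p$ is infinite cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed points of slope $1$ form an open set. This set is also
closed, since a fixed point of any other slope is isolated. As
$a\neq 1$, it is empty. So all fixed points are isolated.

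(2) By (1), the slope at $p$ embeds $G_p$ in the multiplicative group
$\R_{>0}$. Thus any $b\in G_p$ commutes with $a$ and permutes the
finite set $\Fix(a)$. It preserves the cyclic order and fixes $p$, so
it fixes this set pointwise. If $b\neq1$ we can exchange the roles of
$a$ and $b$.

(3) Let $I$ be a component of $S^1\setminus\Fix(a)$. The sum of $c(a)$
over $I$ is the difference between the logarithms of the slopes of
$a^{-1}$ at the two ends of $I$. One end is attracting and the other
repelling, so this sum is not zero. Hence the sum $m(O)$ of $c(a)$
over an $\langle a\rangle$-orbit $O\subset I$ is nonzero for a
nonempty finite set of orbits $O$.

(4) For $b\in G_p$, the equation $c(ab)=c(ba)$ reads
$$c(a)-b\,c(a)=c(b)-a\,c(b).$$
Summing over $O$ gives $m(O)=m(b^{-1}O)$. So $G_p$ permutes the
finitely many orbits $O\subset I$ with $m(O)\neq 0$. By (2) it acts
freely on $I$, so the stabilizer of such an orbit is
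$\langle a\rangle$. Thus $G_p$ is a virtually cyclic subgroup of
$\R_{>0}$, and it is cyclic.
\end{proof}

We will use Denjoy's theorem in the following form
\cite[Chapter VI]{He}: a piecewise linear homeomorphism of the circle
without periodic points is topologically conjugate to a rotation. In
particular, the images of a nondegenerate interval under its powers
have lengths bounded away from $0$.

\begin{lemma}\label{overlap}
Let $g\in G$ and $x,z,p\in S^1$. If the orbits $\langle g\rangle x$
and $G_pz$ have infinite intersection, then $p$ is periodic under $g$.
\end{lemma}

\begin{proof}
By Lemma \ref{stab} we have $G_p=\langle a\rangle$ with $a\neq 1$, and
$z\notin\Fix(a)$. Also $g$ has infinite order. There is a sequence of
distinct points
$$g^{j}x=a^{m}z,$$
along which $|m|\to\infty$. Passing to a subsequence, we may assume
that these points converge to some $p'\in\Fix(a)$.

First suppose that $g$ has a periodic point, of period $q$. Then every
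accumulation point of an orbit of $g$ is fixed by $g^q$. So $g^q$
fixes $p'$, and by Lemma \ref{stab}(2) it fixes $p$.

Now suppose that $g$ has no periodic point. Choose $t\in G$ with
$tx=z$, and let $b$ generate $G_z$. Along our sequence
$$g^j=a^m b^n t$$
for some integers $n$, where we take $n=0$ if $b=1$. After passing to
a subsequence, either $n$ is constant, or it tends to $+\infty$ or to
$-\infty$.

We claim that there are nondegenerate closed intervals $K$ and $C$,
with $C\cap\Fix(a)=\emptyset$, such that $b^nt(K)\subset C$ for all
late terms of the sequence. This is clear when $n$ is constant.
Otherwise $b\neq 1$, and $\Fix(b)$ is disjoint from $\Fix(a)$ by Lemma
\ref{stab}(2), since $b$ fixes $z$ and $a$ does not. Choose $K$ so
that $t(K)$ misses $\Fix(b)$. Then $b^nt(K)$ converges to a point of
$\Fix(b)$, and we take $C$ to be a small neighborhood of that point.

The length of $a^m(C)$ tends to $0$, and hence so does the length of
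$g^j(K)$. This contradicts Denjoy's theorem.
\end{proof}

Let $X$ be the union of the $G$-orbits of the points in
$\bigcup_i\supp c(g_i)$. It is a countable set, and it contains the
support of $c(g)$ for every $g\in G$. We give $\R^X$ the product
topology, which is metrizable, and we identify subsets of $X$ with
their indicator functions.

By a {\it string} we mean a set of the form
$$\{hg_i^jx\mid j\in J\},$$
where $h\in G$, the point $x\in\supp c(g_i)$ is not periodic under
$g_i$, and $J\subset\Z$ is a finite or infinite interval. There are
countably many strings.

\begin{lemma}\label{limits}
A limit of strings is either a finite set or a string.
\end{lemma}

\begin{proof}
Let $Y_n$ be strings converging to an infinite set $Y$. Passing to a
subsequence, we may assume that they are all defined using the same
$g=g_i$ and the same $x$. Fix $y\in Y$. By Lemma \ref{stab}(1) and (2)
there is $y'\in Y$ with $G_y\cap G_{y'}=1$. Discarding finitely many
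terms, we have $y,y'\in Y_n$ for all $n$. After shifting the intervals
we can write
$$Y_n=\{h_ng^jx\mid j\in J_n\},\qquad h_nx=y,\qquad h_ng^{j_n}x=y'.$$
Since $h_n^{-1}h_1\in G_x$, all the points $g^{j_n}x=h_n^{-1}y'$ lie
in the $G_x$-orbit of $h_1^{-1}y'$. The point $x$ is not periodic
under $g$, so Lemma \ref{overlap} with $p=x$ shows that $j_n$ takes
finitely many values. Pass to a subsequence on which it is constant.
Then $h_n$ is constant as well, because $G_y\cap G_{y'}=1$. A limit of
intervals in $\Z$ is an interval, so $Y$ is a string.
\end{proof}

\begin{prop}\label{countable}
The closure $\Omega$ of $c(G)$ in $\R^X$ is compact and countable.
Each element of $\Omega$ is supported in the union of a finite set and
finitely many strings.
\end{prop}

\begin{proof}
Fix $g=g_i$ and write $c(g)=u+v$, where $u$ is supported on
non-periodic points of $g$ and $v$ on periodic points. The sum
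$\sum_{j<n}g^ju$ is a linear combination of the strings
$\{x,gx,\dots,g^{n-1}x\}$, for $x\in\supp u$, with coefficients
$u(x)$.

If $v\neq0$, let $q$ be the common period of the periodic points of
$g$. By Proposition \ref{corner}, $c(g^q)$ vanishes at these points,
which means that $\sum_{j<q}g^jv=0$. Hence $\sum_{j<n}g^jv$ depends
only on $n$ modulo $q$.

It now follows from \eqref{cocycle} and \eqref{sum} that there are an
integer $L$ and a finite set $A\subset\R$, containing $0$, such that
every element of $c(G)$ is a sum of $L$ elements of
$$\{\alpha 1_Y\mid \alpha\in A,\ Y\mbox{ is a string or a single
point}\}.$$
The closure $\Omega_0$ of this set lies in $A^X$, so it is compact. By
Lemma \ref{limits} it consists of functions $\alpha 1_Y$ where
$\alpha\in A$ and $Y$ is a string or a finite set. In particular it is
countable. The $L$-fold sum $\Omega_0+\cdots+\Omega_0$ is therefore
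compact and countable, and it contains $\Omega$.
\end{proof}

\begin{cor}\label{primitive}
There are a subgroup $H<G$ of finite index and $\nu\in\Omega$ such
that $c(h)=\nu-h\nu$ for all $h\in H$.
\end{cor}

\begin{proof}
The formula $g*u=gu+c(g)$ defines an action of $G$ on $\R^X$ by
homeomorphisms, and $\Omega$ is the closure of the orbit of $0$. A
nonempty countable compact metric space has a last nonempty
Cantor--Bendixson derivative. This is a finite set, invariant under
all homeomorphisms. Take $\nu$ in this set, and let $H$ be its
stabilizer.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $G<PL(S^1)$ be boundedly generated. Passing to a subgroup of index
at most two, we may assume that $G$ preserves orientation. By
Corollary \ref{interval} we may assume that $G$ has no finite orbit.
Let $H$ and $\nu$ be as in Corollary \ref{primitive}. We will show
that $H$ acts freely on $S^1$. The theorem then follows from H\"older's
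theorem that a group acting freely on the circle is abelian (see
\cite{Gh}).

A string lies in a single orbit of a conjugate of some $g_i$ of
infinite order. So by Proposition \ref{countable} there are elements
$f_1,\dots,f_s\in G$ of infinite order and points $y_1,\dots,y_s$ such
that all but finitely many points of $\supp\nu$ lie in
$$\langle f_1\rangle y_1\cup\cdots\cup\langle f_s\rangle y_s.$$
Let $P$ be the set of points that are periodic under some $f_i$. The
periodic points of $f_i$ have a common period, so $P$ is finite by
Lemma \ref{stab}(1).

Suppose $1\neq a\in H$ fixes a point $p$. By Lemma \ref{stab}(3), the
function $c(a)=\nu-a\nu$ has nonzero sum over some
$\langle a\rangle$-orbit $O$. This would be impossible if $\nu$ were
finitely supported on $O$. Hence $O$ has infinite intersection with
some $\langle f_i\rangle y_i$. Since $O$ lies in a $G_p$-orbit, Lemma
\ref{overlap} gives $p\in P$.

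Thus the points with nontrivial stabilizer in $H$ form a finite
$H$-invariant set. As $H$ has finite index in $G$, it has no finite
orbit, so this set is empty. \qed

\begin{remark}
The argument does not cover piecewise projective homeomorphisms. Such
a map can be the identity on one side of a point and parabolic on the
other, with no jump in the derivative, so Lemma \ref{stab} no longer
follows from Proposition \ref{corner}. We do not classify the
boundedly generated groups of this kind, or those of affine interval
exchange transformations.
\end{remark}

\section{Almost automorphisms of trees}\label{trees}

Fix $d\geq 2$ and $r\geq 1$, and consider a forest of $r$ rooted
$d$-ary trees. Each vertex $v$ determines a {\it cone} $C_v$ in the
space of ends. Let $g$ be a homeomorphism of this space. Call $v$
{\it good} for $g$ if $g|C_v$ is induced by an isomorphism from the
subtree below $v$ onto the subtree below some vertex, which we denote
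by $g(v)$. Descendants of good vertices are good. Let $B(g)$ be the
set of vertices that are not good.

The group $\mathcal N_{d,r}$ consists of those $g$ for which $B(g)$ is
finite. Its subgroup $V_{d,r}$ consists of the elements which act on
all sufficiently small cones by replacing a prefix.

A {\it binary configuration of height $n$} is a family of vertices
$v_s$, indexed by the binary words $s$ of length $<n$, such that
$v_{s0}$ and $v_{s1}$ are incomparable descendants of $v_s$. Let
$\rho(g)$ be the largest height of a binary configuration in $B(g)$,
with $\rho(g)=0$ if $B(g)$ is empty. This is a version of the
Horton--Strahler number of a tree.

\begin{lemma}\label{subadditive}
$\rho(fg)\leq\rho(f)+\rho(g)$.
\end{lemma}

\begin{proof}
Take a binary configuration of height $n>\rho(g)$ in $B(fg)$. Some
$v_s$ with $|s|\leq\rho(g)$ is good for $g$. The part of the
configuration starting at $v_s$ has height at least $n-\rho(g)$, and
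$g$ maps it to a binary configuration. The image lies in $B(f)$,
because if $v$ is good for $g$ and $g(v)$ is good for $f$, then $v$ is
good for $fg$.
\end{proof}

The next lemma reflects the dynamics described by Brin's revealing
pairs \cite{Br}, which Goffer and Lederle extended to almost
automorphisms \cite{GL}. We give a direct proof.

\begin{lemma}\label{cyclic}
The function $\rho$ is bounded on each cyclic subgroup.
\end{lemma}

\begin{proof}
It is enough to bound $\rho(g^n)$ for $n>0$. Put $f=g^{-1}$. For
$w\in B(g)$ define $w_0=w$ and $w_{j+1}=f(w_j)$, continuing as long as
$w_j$ is good for $f$. If $v\in B(g^n)$, then the sequence
$v,g(v),\dots$ reaches $B(g)$. So the finitely many sequences $(w_j)$
together contain $B(g^n)$ for every $n>0$.

We claim that each sequence lies within a bounded distance of finitely
many rays issuing from the roots. This is clear if it takes finitely
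many values. Otherwise its terms are distinct, and their depths tend
to infinity. Choose $D$ so that all vertices of depth $\geq D$ are
good for $f$. There are infinitely many $j$ such that $w_j$ has depth
$\geq D$ and all later terms are strictly deeper than $w_j$. Among
these choose $j<j+q$ so that $w_j$ and $w_{j+q}$ have the same
ancestor $u$ at depth $D$.

Let $\ell$ be the distance from $u$ to $w_j$. By induction on
$i\geq0$, the vertex $f^i(u)$ is defined and is the ancestor of
$w_{j+i}$ at distance $\ell$. Indeed, this ancestor has depth $\geq D$,
so it is good for $f$. In particular $f^q(u)$ is a proper descendant of
$u$. Hence $f^{i+q}(u)$ is a descendant of $f^i(u)$ for every
$i\geq0$, and the vertices $f^i(u)$ lie on $q$ rays. This proves the
claim.

Thus there are $m$ rays and a constant $C$ such that every $B(g^n)$
lies within distance $C$ of their union. Consider a binary
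configuration of height $h\geq C+2$ in $B(g^n)$. Each $v_s$ with
$|s|=h-C-2$ has a descendant in $B(g^n)$ at distance $>C$, so $v_s$
lies on one of the rays. These vertices are pairwise incomparable, and
therefore $2^{h-C-2}\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neretin}]
By Lemmas \ref{subadditive} and \ref{cyclic}, $\rho$ is bounded on any
product of finitely many cyclic subgroups. It remains to see that it
is unbounded on the commutator subgroup of $V_{d,r}$.

Below each vertex of depth $n$ choose three incomparable vertices of
different depths, and permute their cones cyclically by prefix
replacement. Each such $3$-cycle is a commutator of two transpositions
in $V_{d,r}$. Let $g$ be the product of these $3$-cycles. It preserves
every cone of depth $n$, but it is not induced there by a tree
automorphism. So $B(g)$ contains all vertices of depth $\leq n$, and
$\rho(g)>n$.
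\end{proof}

\section{Appendix}

Here we treat arbitrary subgroups of $V$. The use of Parikh's theorem
to describe relations among products of powers is due to K\"onig,
Lohrey and Zetzsche \cite{KLZ}. We need three results.
\begin{itemize}
\item The words in a finite set of elements of $V$ that represent
nontrivial elements form a context-free language \cite{LS}.
\item The vectors of letter counts of the words in a context-free
language form a semilinear set \cite{Pa}. Such a set is definable in
$(\Z,+,<)$.
\item A group definable in $(\Z,+,<)$ is virtually abelian \cite{OV}.
\end{itemize}

\begin{prop}
Every boundedly generated subgroup of $V$ is virtually abelian.
\end{prop}

\begin{proof}
Let $G$ be such a subgroup. Choose $g_1,\dots,g_k$ so that
$\pi(n)=g_1^{n_1}\cdots g_k^{n_k}$ maps $\N^k$ onto $G$. Take distinct
letters $a_1,\dots,a_{3k}$ representing, in this order,
$$g_1,\dots,g_k,\quad g_1,\dots,g_k,\quad g_k^{-1},\dots,g_1^{-1}.$$
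The words in the regular language $a_1^*\cdots a_{3k}^*$ that represent
nontrivial elements form a context-free language. Hence the relation
$\pi(n)\pi(m)\neq\pi(l)$ is definable, and so is its negation. Taking
$m=0$ shows that $\pi(n)=\pi(l)$ is definable. The lexicographically
least points of the fibers of $\pi$ therefore form a definable set
with a definable multiplication, and this group is isomorphic to $G$.
\end{proof}

\end{document}
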